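\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\Gam}{\mathsf{\Gamma}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\SU}{SU}

\title[Counting $G$-invariant curves on $K3$ surfaces]{Counting $G$-invariant curves on $K3$ surfaces, du Val singularities, and eta products}
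\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a projective $K3$ surface with arbitrary du Val singularities, for instance a symplectic quotient $X/G$. We determine the number of genus $g$ curves through $g$ general points in an irreducible linear system on $S$, for each prescribed behavior at the singular points. For $g\geq 1$ every curve counts once, and for $g=0$ the multiplicities are nonnegative integers with a geometric meaning. The curves missing the singular points are counted by the Fricke transform of the Bryan--Gyenge eta product $Z_{X,G}$. The main step is to extend the Abramovich--Vakil formula from a $(-2)$-curve to all ADE configurations. Its binomial coefficients are replaced by Weyl invariant polynomials, which we compute by a recursion of Freudenthal type. This also gives the number of curves of any genus on any weak del Pezzo surface, in classes of anticanonical degree at least two.
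\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a complex projective $K3$ surface with du Val singularities. The basic example is the quotient $X/G$ of a smooth $K3$ surface by a finite group of symplectic automorphisms; curves on $S$ are then $G$-invariant curves on $X$. Bryan and Gyenge \cite{BG} showed that
\[
Z_{X,G}(q)=\sum_{m\geq 0}e\big(\Hilb^m(X)^G\big)\,q^{m-1},\qquad q=e^{2\pi i\tau},
\]
is an eta product of level $|G|$. In analogy with the Yau--Zaslow formula \cite{YZ,Be}, they proposed to regard its coefficients as virtual counts of invariant curves with rational quotient. They left open how such counts are related to actual numbers of curves \cite[Remark~1.10]{BG}.

Versions of this question were studied by Zhan \cite{Zh} and Pietromonaco \cite{Pi}. Bryan and Pietromonaco then built Gopakumar--Vafa theories for involutions \cite{BP1} and for $A_N$ singularities \cite{BP2}. The invariants of \cite{BP2} are virtual. They are defined by expanding a Weyl invariant series of stable pair invariants in the fundamental characters of $\mathrm{SL}_{N+1}$, and the enumerative meaning of this basis is illustrated there by an elliptic pencil. In this paper we find the actual numbers of curves, for all ADE types. In types $D$ and $E$ the fundamental characters turn out to be the wrong basis.

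Let $\pi:Y\to S$ be the minimal resolution, with exceptional divisor $E=E_1\cup\dots\cup E_n$. The classes $\alpha_i=[E_i]$ are the simple roots of a root lattice $Q$, whose form $(\,,)$ is minus the intersection form. Let $P$, $\omega_i$, $W$ be the weight lattice, fundamental weights and Weyl group. We write $w^\nu$ for the monomials of $\ZZ[P]$, and $\nu\leq\mu$ if $\mu-\nu$ is a sum of simple roots.

The normalization of an integral curve $C\subset S$ lifts to a map $f:\Sigma\to Y$. The \emph{type} of $C$ is the dominant weight
\[
\mu(C)=\sum_i \deg(f^*E_i)\,\omega_i .
\]
We call $C$ \emph{immersed} if $f$ is an immersion, and \emph{transverse} if $f^*E$ is reduced. A small disc meeting $E$ once, transversally and on $E_i$, is a \emph{curvette of type $i$}. Monodromy matches curvette types with the nontrivial conjugacy classes of the local groups \cite{IR}. So when $S=X/G$, the type of a transverse curve lists the local monodromies of the $G$-cover of $\Sigma$.

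A nonzero effective class $\beta\in\Cl(S)$ is \emph{irreducible} if it is not the sum of two such classes. An effective class of least degree is an example. The classes on $Y$ lying over $\beta$ are $\beta_\nu=\pi^*\beta-\nu$, where $\nu$ runs through a coset $P_\beta$ of $Q$ in $P$. We have $\beta_\nu^2=\beta^2-(\nu,\nu)$, and $P_\beta=Q$ when $\beta$ is Cartier.

\subsection{The Main Results.}
When the singularity is smoothed, a curvette of type $i$ splits into finitely many discs. Their homology classes are recorded by a \emph{local factor} $\chi_i\in\ZZ[P]^W$, defined in Section~\ref{sec:discs}. It has nonnegative coefficients and leading term $w^{\omega_i}$. Hence the products $\chi^\mu=\prod\chi_i^{\mu_i}$, for $\mu=\sum\mu_i\omega_i$ dominant, form a basis of $\ZZ[P]^W$. Put $\Delta=\eta(\tau)^{24}$ and $\mathsf G=\sum_{m\geq1}m\,\sigma_1(m)q^m$.

\begin{theorem}\label{thm:main}
Let $\beta\in\Cl(S)$ be irreducible and let $g\geq0$. Define integers $N_{g,\mu}(\beta)$ by
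\begin{equation}\label{eq:main}
\sum_\mu N_{g,\mu}(\beta)\,\chi^\mu=\Coef_{q^{\beta^2/2}}\bigg(\frac{\mathsf G^g}{\Delta}\sum_{\nu\in P_\beta}q^{(\nu,\nu)/2}w^\nu\bigg).
\end{equation}
\begin{enumerate}
\item If $g\geq1$, then $N_{g,\mu}(\beta)$ is the number of curves in $|\beta|$ of geometric genus $g$ and type $\mu$ through $g$ general points. All these curves are immersed and transverse.
\item We have $N_{0,\mu}(\beta)=\sum_C m_\mu(C)$, summed over the rational curves in $|\beta|$. Here $m_\mu(C)\geq0$ is the number of transverse curves of type $\mu$ into which $C$ splits under a general perturbation, in the sense of Proposition~\ref{prop:spec}. It vanishes unless $\mu\leq\mu(C)$, and it is positive for $\mu=\mu(C)$. If $C$ is immersed and transverse, it equals $1$ for $\mu=\mu(C)$ and $0$ otherwise.
\end{enumerate}
\end{theorem}

To make this explicit we need the $\chi_i$, which depend only on the singularity $\CC^2/\Gamma$ below $E_i$. In types $D$ and $E$, the Dynkin diagram consists of a central node, with fundamental weight $\omega_*$, and three legs with $a_j-1$ nodes. The singularity has an equation of degree $h$, the Coxeter number, in variables of degrees $h_1,h_2,h_3$:
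\[
\begin{array}{|c|c|c|c|}\hline
\text{Type}&(a_1,a_2,a_3)&(h_1,h_2,h_3)&h\\\hline
D_n&(2,2,n-2)&(2,n-2,n-1)&2n-2\\
E_6&(2,3,3)&(3,4,6)&12\\
E_7&(2,3,4)&(4,6,9)&18\\
E_8&(2,3,5)&(6,10,15)&30\\\hline
\end{array}
\]
Fix a leg with $a-1$ nodes, number them $1,\dots,a-1$ from the free end, and let $1\leq k<a$. We include the central node as the case $a=k=1$, in which it is given the number $1$ and the leg is empty. Set
\begin{equation}\label{eq:Phi}
\kappa=\frac ka,\qquad \Phi=\Coef_{x^k}\big(1+\chi_1x+\dots+\chi_kx^k\big)^{\kappa}=\sum_\nu c(\nu)\,w^\nu .
\end{equation}
As $\Phi-\kappa\chi_k$ is a polynomial in $\chi_1,\dots,\chi_{k-1}$, the $\Phi$'s determine the $\chi$'s. Our main local result is the following.

\begin{theorem}\label{thm:local}
In type $A$, the $\chi_i$ are the fundamental characters. In types $D$ and $E$, put $d(\nu)=(\kappa\omega_*-\nu,\omega_*)$. Then $c(\nu)=0$ if $d(\nu)<0$. The terms of $\Phi$ with $d(\nu)=0$ add up to $\Coef_{x^k}\prod_\epsilon(1+xw^\epsilon)^\kappa$, where $\epsilon$ runs over the orbit of $\omega_1$ under the Weyl group of the leg. The remaining terms are determined by
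\begin{equation}\label{eq:rec}
d(\nu)^2\,c(\nu)=\kappa\sum_{\alpha>0}(\alpha,\omega_*)^2\sum_{m\geq1}(\nu+m\alpha,\alpha)\,c(\nu+m\alpha).
\end{equation}
Moreover, with $\Gam$ denoting Euler's function,
\begin{equation}\label{eq:gamma}
\Phi|_{w=1}=\frac{\Gam(1+\kappa h)\,\Gam(1+\kappa)}{\Gam(1+\kappa h_1)\,\Gam(1+\kappa h_2)\,\Gam(1+\kappa h_3)} .
\end{equation}
\end{theorem}

For example, the adjoint node of $D_4$ or $E_n$ has $\chi=\operatorname{ch}\mathfrak g+2$. A curvette through the central curve of $E_8$ splits into $30!/(6!\,10!\,15!)$ discs, which is Chebyshev's factorial ratio. Appendix~\ref{app} lists $\chi_i|_{w=1}$ for all nodes of type $E$.

\begin{remark}
The recursion \eqref{eq:rec} was suggested by the quantum differential equation of Bryan and Gholampour \cite{BGh}, which is related in \cite{BMS} to the flat coordinates of Dubrovin and Zhang \cite{DZ}. Our proof uses none of these. It computes the degree of a resultant in two ways.
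\end{remark}

The curves of type $0$ are those contained in the smooth locus of $S$. They are counted by the expansion of the Bryan--Gyenge form at the cusp $0$.

\begin{theorem}\label{thm:eta}
Let $S=X/G$. Let $Z^*_{X,G}$ be obtained from the eta product $Z_{X,G}$ by the Fricke substitution $\eta(m\tau)\mapsto\eta(|G|\tau/m)$. For every irreducible Cartier class $\beta$ and all $g\geq0$,
\[
N_{g,0}(\beta)=\Coef_{q^{\beta^2/2}}\big(\mathsf G^g\,Z^*_{X,G}\big).
\]
\end{theorem}

Section~\ref{sec:eta} gives the corresponding eta product for an arbitrary $S$.

\subsection{Consequences of the Main Results.}
The components $\Hilb^{m,\nu}$ of $\Hilb(X)^G$ are indexed by $m\in\ZZ$ and $\nu\in Q$. By \cite[Proposition~5.1]{BG}, $\Hilb^{m,\nu}$ is birational, hence deformation equivalent, to $\Hilb^{m-(\nu,\nu)/2}(Y)$. G\"ottsche's formula and Theorem~\ref{thm:main} therefore answer the question of Bryan and Gyenge one component at a time.

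\begin{corollary}
If $\beta$ is an irreducible Cartier class on $X/G$ with $\beta^2=2m-2$, then
\[
e(\Hilb^{m,\nu})=\sum_{C}\sum_\mu m_\mu(C)\Coef_{w^\nu}\chi^\mu ,
\]
where $C$ runs over the rational curves in $|\beta|$.
\end{corollary}

In type $A$, the case $g=0$ of \eqref{eq:main} is the formula found in \cite{BP2} for the graded genus zero Gopakumar--Vafa invariants. So in irreducible classes those invariants are nonnegative, and they count rational curves by type as in Theorem~\ref{thm:main}(2).

Our local analysis is not special to $K3$ surfaces. Abramovich and Bertram \cite{AB} and Vakil \cite{Va} compared the curves on a surface containing a $(-2)$-curve with those on a general deformation. The following theorem does this for every configuration of $(-2)$-curves.

\begin{theorem}\label{thm:AV}
Let $Y$ be a weak del Pezzo surface and $E$ the union of its $(-2)$-curves. Fix a coset of $Q$ in $\operatorname{Pic}Y$ of anticanonical degree $e\geq2$, and let $\beta_\nu$ be its element with $\beta_\nu\cdot E_i=(\nu,\alpha_i)$ for all $i$. Let $N_g(\beta_\nu)$ be the number of integral curves on $Y$ of class $\beta_\nu$ and geometric genus $g$ through $e+g-1$ general points. Let $GW_g(\beta_\nu)$ be the corresponding Gromov--Witten invariant. Then
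\[
\sum_\nu GW_g(\beta_\nu)\,w^\nu=\sum_{\mu\ \mathrm{dominant}}N_g(\beta_\mu)\,\chi^\mu .
\]
\end{theorem}

This system is unitriangular, so it determines every $N_g(\beta_\mu)$. For $A_1$ we have $\chi=w^{\omega}+w^{-\omega}$, and we recover the binomial coefficients of \cite{AB,Va}.

\begin{example}
Let $S$ be the double plane branched along a general sextic with an $E_8$ point, and let $\beta$ be the pullback of a line. Let $\chi$ and $\chi'$ be the factors at the free ends of the legs with $a=5$ and $a=3$. For $g=0$ the right side of \eqref{eq:main} is $\chi'+15\chi+120$. At $w=1$ this reads
\[
324+24\cdot240+2160=4374+15\cdot250+120 .
\]
Classically, the rational curves lie over the tangent line at the singular point, the $15$ other tangents through that point, and the $120$ bitangents. The Hurwitz and Pl\"ucker formulas confirm these numbers.
\end{example}

\begin{remark}
We do not treat reducible classes on $K3$ surfaces. In genus zero we do not claim that all rational curves are immersed and transverse, so multiplicities are needed, as they are for smooth surfaces \cite{Be,FGS}.
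\end{remark}

\subsection{Structure of paper.}
Section~\ref{sec:discs} defines the local factors and proves the specialization formula. Section~\ref{sec:global} applies it to prove Theorems~\ref{thm:main} and~\ref{thm:AV}. We compute the local factors in Section~\ref{sec:local}, and prove Theorem~\ref{thm:eta} in Section~\ref{sec:eta}.

\section{Discs near a du Val singularity}\label{sec:discs}

\subsection{The simultaneous resolution.}\label{sub:sim}
In this section $Y$ is the minimal resolution of $S_0=\CC^2/\Gamma$. Let
\[
\YY\longrightarrow\SSS=\{F(x_1,x_2,x_3,\lambda)=0\}\longrightarrow\hh
\]
be the simultaneous resolution over the Cartan space, with fibers $Y_\lambda\to S_\lambda$. We use the following standard facts \cite{Sl,KM}.
\begin{enumerate}
\item[(a)] The family is $\CC^*$-equivariant, and $\lambda,x_j,F$ have weights $1,h_j,h$. The form $dx_1\wedge dx_2/\partial_3F$ extends to a nowhere vanishing form on each $Y_\lambda$.
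\item[(b)] $H_2(Y_\lambda)=H_2(\YY)=Q$. The compact curves in $Y_\lambda$ form the simple roots of the subsystem vanishing on $\lambda$, and near them the family is pulled back from the family of that subsystem. In particular $Y_\lambda=S_\lambda$ for regular $\lambda$.
\item[(c)] $F$ is $W$-invariant. For regular $\lambda$ and $\sigma\in W$, the two markings of the homology of $S_\lambda=S_{\sigma\lambda}$ differ by $\sigma$.
\item[(d)] There are equivariant, globally generated line bundles $L_i$ on $\YY$ with $L_i\cdot E_j=\delta_{ij}$. Their sections on $Y$ extend to $\YY$, and their product is very ample over $\SSS$.
\end{enumerate}

\subsection{Local equations for discs.}\label{sub:eq}
Let $\OO$ be the algebra of holomorphic functions of Sobolev class $W^{2,2}$ on the unit disc, with coordinate $t$. Discs of this class in a complex manifold form a separable Hilbert manifold $\Disc(-)$, see \cite{Fo}.

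Let $\gamma$ be a nonconstant disc in $S_0$ with $\gamma(0)=0$. After permuting the coordinates and shrinking the disc, $\partial_3F\circ\gamma$ vanishes only at $t=0$, say to order $\delta$. The $x_3$-derivative of $F:\OO^3\times\hh\to\OO$ at $\gamma$ is injective, with image $t^\delta\OO$. By the implicit function theorem, for $(x_1,x_2,\lambda)$ near $\gamma$ there is a unique $x_3$ near $\gamma$ for which $F$ is a polynomial in $t$ of degree less than $\delta$. Call this polynomial $\ob(x_1,x_2,\lambda)\in\CC^\delta$. Then $\varphi\mapsto\xx(\varphi)=(x_1,x_2)$ identifies the discs in $S_\lambda$ near $\gamma$ with the zeros of $\ob(-,\lambda)$. For regular $\lambda$, the map $\ob(-,\lambda)$ is a submersion at its zeros. This is an analytic variant of the reduction used by Drinfeld \cite{Dr}.

Each of these discs lifts uniquely to $Y_\lambda$. By (a), the differential of $\xx:\Disc(Y_\lambda)\to\OO^2$ at the lift is a $2\times2$ matrix whose determinant is a unit times $\partial_3F\circ\varphi$. This function has $\delta$ zeros. If $\vartheta$ is the monic polynomial with these zeros, we get:
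\begin{equation}\label{eq:index}
d\xx\text{ is injective, and its image has codimension $\delta$ and contains }\vartheta\,\OO^2 .
\end{equation}

Let $\tilde\gamma$ be the lift of $\gamma$, and $\mu(\gamma)$ its type. If $\varphi$ is near $\gamma$, joining the boundaries of the two lifts gives a class $\tilde\varphi-\tilde\gamma\in H_2(\YY)=Q$. We define the \emph{weight}
\[
\nu(\varphi)=\mu(\gamma)-(\tilde\varphi-\tilde\gamma)\in P .
\]
Thus $(\nu(\varphi),\alpha)$ is the intersection number of $\tilde\varphi$ with $\alpha\in H_2(Y_\lambda)$.

Shrink $\gamma$ so that each $L_i$ has a section with no zeros on $\tilde\gamma$. This section has $(\mu(\gamma)-\nu(\varphi),\omega_i)$ zeros on $\tilde\varphi$. Hence
\begin{equation}\label{eq:dom}
\nu(\varphi)\leq\mu(\gamma),\quad\text{with equality only if $\tilde\varphi$ is close to $\tilde\gamma$ in $\YY$.}
\end{equation}
For the last assertion, apply the maximum principle to the ratios of other sections to the chosen ones.

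\subsection{Discs near a curvette.}
Suppose that $\Gamma$ has type $D$ or $E$, and let $H=\Gamma/\{\pm1\}$. The stabilizer in $\Gamma$ of a line in $\CC^2$ is cyclic of order $2a$. There are three special orbits of lines, one for each leg, and $a=1$ for all other lines. Choose coordinates $y_1,y_2$ in which the line is $y_2=0$ and the stabilizer is diagonal. Consider the discs in $S_0$ of the form
\begin{equation}\label{eq:arcs}
y_1=u(t)\prod_{j=1}^\ell(t-t_j)^{k_j/2a},\qquad y_2=v(t)\prod_{j=1}^\ell(t-t_j)^{1-k_j/2a},
\end{equation}
where $k_j\geq1$, $u,v\in\OO$, and $u$ has no zeros. Near a leg, $Y$ agrees with the toric resolution of $\CC^2/\ZZ_{2a}$. So the curvettes at the $k$-th node of the leg are the discs with $\ell=1$, $k_1=k<a$ and $v(t_1)\neq0$. The curvettes at the central node are the discs with $a=\ell=k_1=1$, and there we may choose the line so that $v(t_1)=0$.

\begin{lemma}\label{lem:rigid}
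Let $\gamma$ be a small disc \eqref{eq:arcs} with $\ell=1$, $t_1=0$ and $k_1=k$. Assume $k<a$, or else $a=k=1$ and $v(0)=0$. Then every disc in $S_0$ near $\gamma$ has the form \eqref{eq:arcs} with $\sum k_j=k$.

Moreover, in any ADE type, every disc in $S_0$ near a curvette is a curvette, and their lifts to $Y$ are close.
\end{lemma}

The second statement can also be extracted from the solution of the Nash problem \cite{FP}.

\begin{proof}
Choose a thin cone $|y_2|<\varepsilon|y_1|$ whose $\Gamma$-translates are equal or disjoint. As $\gamma$ is small, it lies in a strictly thinner cone. Let $\varphi$ be near $\gamma$, and let $t_j$ be the points it sends to the origin. Its monodromy around $t_j$ has eigenvalues $e^{\pm i\theta_j}$ with $0\leq\theta_j\leq\pi$. The angle $\theta$ is the distance to the identity for a bi-invariant metric on $\SU(2)$, and the boundary monodromy has angle $\pi k/a$. Therefore $\sum\theta_j\geq\pi k/a$.

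Let $l$ be a linear form whose kernel lies outside all translates of the cone, and let $N_l=\prod_{\sigma\in\Gamma}l\circ\sigma$, a function on $S_0$. By Rouch\'e's theorem, $N_l\circ\varphi$ has $|\Gamma|k/2a$ zeros. This holds for all such $l$ at once, by compactness. At $t_j$, the order of the multivalued map $(y_1,y_2)$ is positive and congruent to $\pm\theta_j/2\pi$ modulo $1$. So it is at least $\theta_j/2\pi$, and $N_l\circ\varphi$ vanishes there to order at least $|\Gamma|\theta_j/2\pi$.

All these inequalities must be equalities. In particular $N_l\circ\varphi$ has no other zeros and no excess vanishing. Hence the direction $[y_1:y_2]$ of $\varphi$ stays in the translates of the cone, and $\varphi$ lifts to $\CC^2/\ZZ_{2a}$. The order of $y_1$ at $t_j$ is $\theta_j/2\pi=k_j/2a$, with $\sum k_j=k$. The order of $y_2$ is positive and congruent to $-k_j/2a$. This gives \eqref{eq:arcs}.

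If $\gamma$ is a curvette on a leg, then $y_1y_2$ has a single simple zero, and this persists for $\varphi$. For the central node we have $k=1$. In both cases $\ell=1$, and $t_1,u,v$ are close to those of $\gamma$, as one sees on the boundary circle. In type $A$ the equation is $x_1x_2=x_3^{n+1}$, and a curvette is a disc on which $x_3$ has a single simple zero. This persists, as do the orders of $x_1$ and $x_2$ at that zero.
\end{proof}

\subsection{The specialization formula.}
Let $\gamma_1,\dots,\gamma_r$ be discs as in \S\ref{sub:eq}, each centered at one of finitely many du Val points. Now $\hh$ denotes the product of the Cartan spaces of these points.

A \emph{problem} consists of a germ $(T,s_0)$ of a separable Hilbert manifold and holomorphic maps
\[
\psi_j:T\times\hh\to\OO^2,\qquad \psi:T\times\hh\to\mathcal H ,
\]
where $\mathcal H$ is a Hilbert space. We require that $\psi_j(s_0,0)=\xx(\gamma_j)$, that $\psi(s_0,0)=0$, and that $\psi(-,0)$ be Fredholm of index $\sum\delta_j$. A \emph{solution over $\lambda$} is a point $s\in T$ with
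\[
\psi(s,\lambda)=0,\qquad \ob_j(\psi_j(s,\lambda),\lambda)=0\quad\text{for all }j .
\]
It determines discs $\varphi_j$ in $S_\lambda$, and its weight is $\sum\nu(\varphi_j)$. The \emph{lifted problem} is the system $\psi(s,0)=0$, $\psi_j(s,0)=\xx(\varphi_j)$ on $T\times\prod\Disc(Y)$. By \eqref{eq:index}, both systems have index zero. A solution over $0$ is \emph{regular} if the lifted system has invertible differential there.

Curve counts of expected dimension zero take this form near a map $\Sigma\to S$. Remove small discs around the preimages of the singular points. Let $T$ parametrize the complex structures and the maps from the remaining bordered curve to the smooth locus, subject to the point conditions. On the $j$-th boundary circle expand $(x_1,x_2)$ in a Fourier series. Take $\psi_j$ to be the nonnegative part, and let $\psi$ collect the negative parts. The lifted problem is then the usual deformation problem for the map to $Y$, which gives the Fredholm property and the index.

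We may also apply this construction at any solution of a given problem, using smaller circles and other coordinates. We call this \emph{recutting}. It preserves regularity, and it preserves the solutions in smooth fibers together with their multiplicities.

Assume that $s_0$ is an isolated solution over $0$. A holomorphic Fredholm system reduces to a finite-dimensional one. So under any holomorphic perturbation with finitely many parameters, the solutions form a finite flat cover of the parameter space. The locus where $\lambda$ is regular is connected, and the weight is locally constant over it. Therefore
\[
\mathsf Z=\sum_{\text{solutions $s$ over }\lambda}\operatorname{mult}(s)\,w^{\nu(s)}
\]
does not depend on the small regular value $\lambda$, and it is conserved under perturbation.

\begin{proposition}\label{prop:spec}
There are elements $\chi_i\in\ZZ_{\geq0}[P]^W$, of the form $w^{\omega_i}$ plus lower terms, with the following properties. Let $\mu_0=\sum\mu(\gamma_j)$.
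\begin{enumerate}
\item If $s_0$ is regular and the $\gamma_j$ are transverse, then $\mathsf Z=\chi^{\mu_0}$.
\item Let $s_0$ be any isolated solution. After adding general small constants to $\psi$ and the $\psi_j$, all solutions over $0$ are regular and transverse. If $m_\mu$ of them have type $\mu$, then
\[
\mathsf Z=\sum_\mu m_\mu\chi^\mu .
\]
The $m_\mu$ do not depend on the perturbation, $m_{\mu_0}\geq1$, and $m_\mu=0$ unless $\mu\leq\mu_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After recutting, each $\gamma_j$ is a small curvette. By Lemma~\ref{lem:rigid} and \eqref{eq:index}, the zero set of $\ob_j(-,0)$ is a submanifold $V_j\subset\OO^2$ of codimension $\delta_j$, isomorphic to a neighborhood of $\tilde\gamma_j$ in $\Disc(Y)$. Regularity says that $\psi=0$ defines a family, depending on $\lambda$, of slices of dimension $\sum\delta_j$ transverse to $\prod V_j$. Any such family can be deformed, through transverse slices, to a product of linear slices independent of $\lambda$. Hence $\mathsf Z=\prod\chi_{\gamma_j}$, where $\chi_\gamma$ is the count for a linear slice at $\gamma$.

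In particular $\chi_\gamma$ is the count for every regular problem at $\gamma$. So it is independent of the coordinates and of the size of the disc. Translating the slice shows that it is locally constant in $\gamma$. The germs of curvettes of type $i$ form a connected family, so $\chi_\gamma$ depends only on $i$, and we call it $\chi_i$.

The solutions in a fixed linear slice depend only on $S_\lambda$, so $\chi_i$ is $W$-invariant by (c). By \eqref{eq:dom} its weights are at most $\omega_i$, and a solution of weight $\omega_i$ is close to $\tilde\gamma$. The implicit function theorem in $\Disc(\YY)$ gives exactly one such solution, with multiplicity one.

(2) The lifted system is a Fredholm map of index zero. A disc is non-transverse if at some $t$ it meets a node of $E$ or is tangent to $E$. Each condition has codimension two in the space of pairs $(\varphi,t)$, so these pairs map to the target with index $-1$. By the Sard--Smale theorem, a general constant is a regular value attained only by transverse discs. Conservation and (1) now give the formula.

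The $\chi^\mu$ are linearly independent, so the $m_\mu$ are determined by $\mathsf Z$. The bound $\mu\leq\mu_0$ is \eqref{eq:dom}. Finally, $(s_0,\tilde\gamma_1,\dots,\tilde\gamma_r)$ is an isolated zero of the holomorphic lifted system. It therefore survives the perturbation, and so $m_{\mu_0}\geq1$.
\end{proof}

\section{The global counts}\label{sec:global}

We recall a standard fact \cite{AC}. Consider a family of integral curves on a smooth surface $Y$, and let $f:\Sigma\to Y$ normalize a general member. Let $R$ be the ramification divisor of $f$, and put $N=K_\Sigma\otimes f^*K_Y^{-1}$. Then the tangent space of the family embeds in $H^0(N(-R))$. If all members pass through a fixed point, or are tangent to a fixed curve, then its image consists of sections vanishing at the corresponding point of $\Sigma$. Consequently:
\begin{itemize}
\item[$(*)$] The family has dimension at most $h^0(N)$. If equality holds and $N$ is base point free, then the general member is immersed and transverse to $E$.
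\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}.}
Every member of $|\beta|$ is integral, and here $N=K_\Sigma$. Fix $g$ general points. By $(*)$, a member through them has geometric genus at least $g$, and only finitely many have genus exactly $g$. Call these the curves $C$. If $g\geq1$, then $K_\Sigma$ is base point free, so each $C$ is immersed and transverse.

The Kuranishi family of $Y$ contracts to a deformation of $S$. Near the singular points it is pulled back from \S\ref{sub:sim} by a map $\lambda$ to $\hh$, whose differential is given by the periods of the $E_i$ \cite{BW}. Let $b$ be the period of $\pi^*\beta$. The classes $E_i$ and $\pi^*\beta$ are independent, so we may restrict to a submanifold on which $(\lambda,b)$ are coordinates. For each $\nu\in P_\beta$ and small $\lambda$, the period of $\beta_\nu$ has a single simple zero $b=b_\nu(\lambda)$, and $b_\nu(0)=0$. The period of a curve vanishes. Hence any family of maps in class $\beta_\nu$ lies, as a scheme, over $b=b_\nu(\lambda)$.

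Extend the $g$ points to sections of the family. Consider genus $g$ maps to the fibers that pass through these sections, and treat $b$ as one of the unknowns. The expected dimension is $(g-1)-g+1=0$. So each $C$ defines a problem, and it is an isolated solution over $\lambda=0$. We let $m_\mu(C)$ be the numbers given by Proposition~\ref{prop:spec}.

If $C$ is immersed, the kernel of the differential of the lifted problem is $H^0(K_\Sigma(-p_1-\dots-p_g))$, where the $p_i$ lie over the given points. For $g=0$ this vanishes. For $g\geq1$ it vanishes too: the space of maps is smooth of dimension $g$, and the evaluation map to $Y^g$ is \'etale over a general point. Thus an immersed transverse curve $C$ contributes exactly $\chi^{\mu(C)}$.

Let $\mathsf Z(C)$ be the count for the problem at $C$. It remains to prove that
\begin{equation}\label{eq:BL}
\sum_C\Coef_{w^\nu}\mathsf Z(C)=\Coef_{q^{\beta_\nu^2/2}}\big(\mathsf G^g/\Delta\big)\qquad\text{for all }\nu\in P_\beta .
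\end{equation}
A solution of weight $\nu$ has class $\beta_\nu$. It is birational onto its image, since it is close to a map with this property. So both sides vanish if $\beta_\nu^2<-2$.

Assume $\beta_\nu^2\geq-2$. Then $\beta_\nu$ is primitive. Indeed, if $\beta_\nu=m\beta'$ with $m\geq2$, then $(\beta')^2\geq0$. So $\beta'$ is effective by Riemann--Roch, which contradicts the irreducibility of $\beta$.

Let $Y'$ be the fiber over $(\lambda,b_\nu(\lambda))$ for a small regular $\lambda$. We claim that the solutions of weight $\nu$ account for all genus $g$ stable maps to $Y'$ of class $\beta_\nu$ through the points. Let $\lambda\to0$. By Gromov compactness, any sequence of such maps has a subsequence converging to a stable map to $Y$. The image of the limit in $S$ is a member of $|\beta|$ through the $g$ points. Hence the limit consists of the normalization of some $C$ together with rational trees mapping into $E$.

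A node of a nearby map would cut off a subcurve converging to part of one of these trees. This would give a curve on $Y'$ with nonzero class in $Q$, lying near $E$, which is impossible for regular $\lambda$. So the nearby domains are smooth. Since the trees are contracted in $S$, the maps converge in the contracted family to the normalization of $C$. This proves the claim.

The space of these stable maps to $Y'$ is therefore finite, its points have no automorphisms, and its length is the left side of \eqref{eq:BL}. This length is the reduced Gromov--Witten invariant of $\beta_\nu$ with $g$ point insertions. For a primitive class, the theorem of Bryan and Leung \cite{BL} (see also \cite{MP}) says that this invariant is the right side of \eqref{eq:BL}. \qed

\subsection{Proof of Theorem~\ref{thm:AV}.}
There are no local-to-global obstructions to deforming the anticanonical model of $Y$ \cite[Proposition~3.1]{HP}. So, by \cite{BW}, there is a deformation of $Y$ over a neighborhood of $0\in\hh$ that agrees with \S\ref{sub:sim} near $E$.

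An integral curve not contained in $E$ has anticanonical degree $e'\geq1$. If its geometric genus is $g'$, then $h^0(N)=e'+g'-1$, and $N$ is base point free when $e'\geq2$.

Take a genus $g$ stable map to $Y$ through $e+g-1$ general points, with class in the given coset. Suppose that $r$ of its components map nonconstantly and not into $E$. By $(*)$ they pass through at most $e+g-r$ general points. It follows that $r=1$, that this component has genus $g$, and that it is birational onto its image $C$. By $(*)$ again, $C$ is immersed and transverse. Since $H^1(N)=0$ and the points are general, $C$ is a regular solution of its problem. It contributes $\chi^{\mu(C)}$ by Proposition~\ref{prop:spec}.

The compactness argument above shows that these solutions are all the stable maps to $Y_\lambda$ through the points, for small regular $\lambda$. Their number in class $\beta_\nu$, with multiplicity, is $GW_g(\beta_\nu)$. \qed

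\section{The local factors}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. By Proposition~\ref{prop:spec}, $\chi_i$ is $W$-invariant with highest term $w^{\omega_i}$. In type $A$ the weight $\omega_i$ is minuscule, so $\chi_i$ is its orbit sum, which is the fundamental character.

From now on the type is $D$ or $E$, and we fix $(a,k)$ as in \eqref{eq:Phi}. For $1\leq j\leq k$ we have $(\omega_j,\omega_*)=(j/a)(\omega_*,\omega_*)$. The weights of $\chi_j$ attaining this maximal value of $(-,\omega_*)$ form a single orbit under the Weyl group of the leg, again by the minuscule property. Their sum is the $j$-th elementary symmetric function of the $w^\epsilon$. This proves the statements about $d(\nu)\leq0$. It remains to prove \eqref{eq:rec} and \eqref{eq:gamma}.

\subsection{A homogeneous space of discs.}
Let $\gamma$ be the disc $(y_1,y_2)=(t^{k/2a},0)$. Its lift is a $k$-fold cover of a curvette of type $1$, so $\mu(\gamma)=k\omega_1$. The functions $x_j\circ\gamma$ are monomials of degree $\kappa h_j$, or zero, and $\delta=\kappa(h-h_3)$.

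Give $t$ the weight $1/\kappa$. Then a finite cover of the circle acts on $\OO^2\times\hh$, fixing $\gamma$, and $\ob$ is equivariant. The components of $\ob$ have the positive weights $h-i/\kappa$ for $0\leq i<\delta$.

Fix a large integer $L$, and let $\CC^{2L}\subset\OO^2$ consist of the pairs of polynomials of degree less than $L$. Let
\[
M=\{\ob=0\}\subset\CC^{2L}\times\hh ,
\]
taken inside a small invariant ball around $\gamma$.

For any $t_0$, the space $\CC^{2L}$ maps onto $\OO^2/\vartheta(t-t_0)^2\OO^2$. By \eqref{eq:index}, the lifts of the discs in $M_\lambda$ therefore form a manifold of dimension $2L-\delta$, on which the $1$-jet at $t_0$ varies freely. We draw two conclusions.
\begin{itemize}
\item $M$ is a complete intersection, flat over $\hh$. It is smooth over regular $\lambda$, hence reduced.
\item A general point of any component of $M_0$, or of $M$ restricted to a root hyperplane, is a transverse disc. It meets the exceptional curves at general points.
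\end{itemize}
Every component of $M$ has a well-defined weight over regular $\lambda$. Let $M_\nu$ be the union of the components of weight $\nu$.

An invariant analytic cycle $Z$ of codimension $c$ has a class in the equivariant cohomology of the ball. This class is a multiple of the $c$-th power of the generator, and we call the coefficient $\deg Z$. If $f$ is a meromorphic function of weight $m$ on $Z$, not identically zero on any component, then
\begin{equation}\label{eq:deg}
\deg(\operatorname{div}f)=m\cdot\deg Z .
\end{equation}
The degree of a smooth germ is the product of its normal weights; see \cite{Ro}. Set
\[
\Psi=\sum_\nu\deg(M_\nu)\,w^\nu ,\qquad\text{so that}\qquad \Psi|_{w=1}=\deg M=\prod_{i=0}^{\delta-1}(h-i/\kappa)\neq0 .
\]
We shall compute $\Psi$ by restricting first to $\lambda=0$ and then to the root hyperplanes.

\subsection{Restriction to the origin.}

\begin{lemma}\label{lem:origin}
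$\Psi$ is a nonzero multiple of $\Phi$, and \eqref{eq:gamma} holds.
\end{lemma}

\begin{proof}
The coordinates on $\hh$ have weight $1$, so intersecting $M_\nu$ with $\lambda=0$ does not change its degree. A transverse slice at a general point of a component $V$ of $M_0$ is a regular problem. By Proposition~\ref{prop:spec}(1),
\begin{equation}\label{eq:origin}
\Psi=\sum_V\deg(V)\,\chi^{\mu(V)} .
\end{equation}

For a sequence $\mathbf k=(k_1,\dots,k_\ell)$ of positive integers with sum $k$, let $U_{\mathbf k}$ be the germ at $(0,1,0)$ of the set of $(t_j,u,v)$ for which \eqref{eq:arcs} lies in $\CC^{2L}$. The Jacobian of $(x_1,x_2)$ with respect to $(u,v)$ is a constant times $\partial_3F\cdot\prod(t-t_j)$, which has $\delta+\ell$ zeros. So for $L$ large, $U_{\mathbf k}$ is a manifold of dimension $2L-\delta$, on which $t_1,\dots,t_\ell,v(t_1)$ have independent differentials.

Let $\mu_j$ be the number of entries of $\mathbf k$ equal to $j$. The map $U_{\mathbf k}\to M_0$ is finite, of degree $\prod\mu_j!$ onto a component of type $\sum\mu_j\omega_j$. By Lemma~\ref{lem:rigid}, these components, one for each partition of $k$, exhaust $M_0$. Let $D_{\mathbf k}$ be the degree of the pushforward of $U_{\mathbf k}$.

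Suppose $\ell\geq2$ and put $\mathbf k'=(k_1+k_2,k_3,\dots,k_\ell)$. The divisor $t_1=t_2$ in $U_{\mathbf k}$ is isomorphic over $M_0$ to the divisor $v(t_1)=0$ in $U_{\mathbf k'}$, by $v\mapsto(t-t_1)v$. The function $t_1-t_2$ has weight $1/\kappa$. Since $y_2$ has weight $1/2$, the function $v(t_1)$ on $U_{\mathbf k'}$ has weight $1-(\ell-1)/\kappa$. By \eqref{eq:deg},
\[
D_{\mathbf k}=(\kappa-\ell+1)\,D_{\mathbf k'} .
\]
Now \eqref{eq:origin} and the multinomial theorem give
\[
\Psi=\frac{D_{(k)}}{\kappa}\sum_{\sum j\mu_j=k}\kappa(\kappa-1)\cdots(\kappa-\ell+1)\prod_j\frac{\chi_j^{\mu_j}}{\mu_j!}=\frac{D_{(k)}}{\kappa}\,\Phi ,\qquad \ell=\sum_j\mu_j .
\]
As $\Psi\neq0$, we have $D_{(k)}\neq0$.

The map $U_{(k)}\to\CC^{2L}$ is an immersion. Its normal space is the cokernel of the differential of $(t_1,u,v)\mapsto(x_1,x_2)\in\OO^2$. Measure weights in units of $1/\kappa$, and let $[A]$ denote the progression $A,A-1,A-2,\dots$. The coefficients of $x_j$ have weights $[\kappa h_j]$. The parameter $t_1$ and the coefficients of $u$ together have weights $[1]$, and the coefficients of $v$ have weights $[\kappa-1]$. Thus the $\delta$ normal weights are
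\[
[\kappa h_1]+[\kappa h_2]-[1]-[\kappa-1].
\]
The $\delta$ equations of $M$ have weights $[\kappa h]-[\kappa h_3]$. When $A,B>-1$ differ by an integer, the product of the terms of $[A]-[B]$ is $\Gam(A+1)/\Gam(B+1)$. Hence
\[
\Phi|_{w=1}=\kappa\,\frac{\deg M}{D_{(k)}}=\kappa\cdot\frac{\Gam(1+\kappa h)}{\Gam(1+\kappa h_3)}\cdot\frac{\Gam(2)\,\Gam(\kappa)}{\Gam(1+\kappa h_1)\,\Gam(1+\kappa h_2)} ,
\]
which is \eqref{eq:gamma}.
\end{proof}

\subsection{Restriction to the root hyperplanes.}
The direction map $Y\to\PP^1/H\cong\PP^1$ has degree $1$ on the central curve and is constant on the legs. It is therefore given by two sections of $L_*$ of equal weight. Extend them to $\YY$ by (d). They have no common zeros, because the $\CC^*$-action contracts $\YY$ into $Y$. We obtain an invariant morphism $p:\YY\to\PP^1$, which has degree $(\alpha,\omega_*)$ on a curve of class $\alpha$.

The map $p$ is constant on $\tilde\gamma$, and we choose the coordinate on $\PP^1$ so that this constant is neither $0$ nor $\infty$. For $\varphi\in M_\nu$ over a regular $\lambda$, the function $p\circ\varphi$ has $(k\omega_1-\nu,\omega_*)=d(\nu)$ zeros $t'_i$, and the same number of poles $t''_j$. Consider the resultant
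\[
\mathcal R=\prod_{i,j}(t'_i-t''_j).
\]
It is bounded, so it extends to a meromorphic function on $M_\nu$, of weight $d(\nu)^2/\kappa$. It has no zeros over regular $\lambda$. Its divisor thus lies over the root hyperplanes.

Fix a root $\alpha>0$, and let $V$ be a component of $M$ restricted to $\alpha^\perp$. A general $\varphi\in V$ has some weight $\nu_V$, and its lift meets the unique exceptional curve $E_\alpha$ transversally at $n_V=(\nu_V,\alpha)$ points $t_j$.

\begin{lemma}\label{lem:wall}
Near $\varphi$, the space $M$ is a union of smooth sheets indexed by the subsets $J\subset\{1,\dots,n_V\}$. On the sheet $J$, the weight is $\nu_V-|J|\alpha$. Along $V$, the function $\alpha(\lambda)$ vanishes on this sheet to order $1$, and $\mathcal R$ vanishes to order $|J|\,(\alpha,\omega_*)^2$.
\end{lemma}

\begin{proof}
Near the node, $\SSS$ is given by $z_1z_2=(z-\varepsilon)(z+\varepsilon)$, where $\varepsilon$ is a local equation of $\alpha^\perp$. The resolution $\YY$ is obtained by adjoining the coordinate $z_1/(z-\varepsilon)$ along $E_\alpha$.

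At $t_j$, each of $z_1,z_2,z$ has a simple zero on $\varphi$. So on a nearby disc, $z_1$ is a unit times either $z-\varepsilon$ or $z+\varepsilon$ near $t_j$. Let $J$ be the set of $j$ for which the second case occurs. The discs with given $J$ are those that lift to $\YY$ near $t_j$ for $j\notin J$, and to its flop for $j\in J$. Both resolutions are smooth over $\hh$, and \eqref{eq:index} holds for both. Hence these discs form a smooth sheet on which $\varepsilon$ is a submersion.

Let $j\in J$. Near $t_j$, the coordinate $z_1/(z-\varepsilon)$ is a unit times $(z+\varepsilon)/(z-\varepsilon)$. Substitute $z=\varepsilon\zeta$ and let $\varepsilon\to0$. The lifts to $\YY$ converge to an isomorphism from the $\zeta$-sphere onto $E_\alpha$, which takes $\zeta=\infty$ to $\tilde\varphi(t_j)$. This lowers the weight by $\alpha$.

Suppose $(\alpha,\omega_*)>0$. Since $\tilde\varphi(t_j)$ is a general point of $E_\alpha$, it is not a zero or pole of $p$. So $(\alpha,\omega_*)$ zeros and $(\alpha,\omega_*)$ poles of $p$ approach $t_j$. They converge to finite values of $\zeta$, and no zero has the same limit as a pole. Each of their differences therefore has order exactly $1$ in $\varepsilon$. All other zeros and poles stay apart.

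If $(\alpha,\omega_*)=0$, then $p$ descends to $\SSS$ near the node, and all zeros and poles stay apart.
\end{proof}

Put $y=w^{-\alpha}$, and let $\partial_\alpha w^\nu=(\nu,\alpha)w^\nu$. Applying \eqref{eq:deg} to the function $\alpha(\lambda)$, which has weight $1$, we get
\[
\Psi=\sum_{V\text{ over }\alpha^\perp}\deg(V)\,w^{\nu_V}(1+y)^{n_V}.
\]
Applying \eqref{eq:deg} to $\mathcal R$, we get
\[
\frac1\kappa\sum_\nu d(\nu)^2\deg(M_\nu)\,w^\nu=\sum_{\alpha>0}(\alpha,\omega_*)^2\sum_{V\text{ over }\alpha^\perp}\deg(V)\,w^{\nu_V}\,n_V\,y\,(1+y)^{n_V-1}.
\]
Since $(\nu_V,\alpha)=n_V$, we have
\[
\partial_\alpha\big(w^{\nu_V}(1+y)^{n_V}\big)=w^{\nu_V}\,n_V\,(1-y)(1+y)^{n_V-1}.
\]
So the inner sum above equals $\frac{y}{1-y}\,\partial_\alpha\Psi$. Comparing coefficients of $w^\nu$ gives \eqref{eq:rec} for $\Psi$, and hence for $\Phi$ by Lemma~\ref{lem:origin}. The right side of \eqref{eq:rec} involves only smaller values of $d$, so the recursion determines $\Phi$. This finishes the proof of Theorem~\ref{thm:local}. \qed

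\section{Proof of Theorem~\ref{thm:eta}}\label{sec:eta}

We isolate $N_{g,0}$ by evaluating \eqref{eq:main} at a common zero of the $\chi_i$. For each singular point choose a character $w_0$ of its weight lattice as follows.
\begin{itemize}
\item In type $A_{m-1}$, let $w_0^{\alpha}=e^{2\pi i/m}$ for all simple roots $\alpha$.
\item In types $D$ and $E$, let $w_0^\alpha=e^{2\pi i/a}$ for the simple roots on a leg with $a-1$ nodes, and let $w_0^{\omega_*}=\sqrt{-1}$.
\end{itemize}
Such characters exist because the weights involved are linearly independent.

\begin{lemma}\label{lem:zero}
Every $\chi_i$ vanishes at $w_0$.
\end{lemma}

\begin{proof}
In type $A_{m-1}$, the $\chi_i$ are elementary symmetric functions of $m$ variables. At $w_0$ these variables are proportional to the $m$-th roots of unity, which proves the lemma in this case.

In types $D$ and $E$ we use the polyhedral group $H$, as do Bryan and Gyenge. The cone $\CC^2/\{\pm1\}$ deforms $\mathrm{SO}(3)$-equivariantly to the affine quadric $\mathcal Q_\varepsilon=\{z_1^2+z_2^2+z_3^2=\varepsilon^2\}$. The family $\mathcal Q_\varepsilon/H$ is a $\CC^*$-equivariant deformation of $S_0$, so it is the restriction of $\SSS$ to a line in $\hh$. Its general fiber has singularities $A_{a_1-1}+A_{a_2-1}+A_{a_3-1}$. Only the removal of the central node leaves a diagram of this type. So, up to $W$, the line is $\CC\omega_*$.

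Take a regular problem at a curvette $\gamma$ of type $i$, and a small $\lambda_1\neq0$ on this line. After a general perturbation, the solutions over $\lambda_1$ are regular and transverse. Apply Proposition~\ref{prop:spec} to each of them, at the type $A$ singularities of $S_{\lambda_1}$. A solution $\varphi$ contributes to $\chi_i$ the monomial $w^{\nu(\varphi)}$ times one factor for each passage through a singular point. This factor is a fundamental character of the leg divided by its highest term, so it vanishes at $w_0$. Hence
\[
\chi_i(w_0)=\sum_{\varphi}w_0^{\nu(\varphi)},
\]
summed over the solutions that miss the singular points of $S_{\lambda_1}$.

Such a disc lifts to $\mathcal Q_\varepsilon$, so its boundary monodromy in $H$ is trivial. If $i$ is the $k$-th node of a leg, then the boundary monodromy is a rotation by $2\pi k/a$. So in this case the sum is empty.

For the central node, $\gamma$ and the problem lift to the $A_1$ singularity $\mathcal Q_0$, where the count has two terms. So the sum has at most two terms. On the other hand, the weights $\pm\omega_*$ occur in $\chi_*$, because $-\omega_*\in W\omega_*$. They are its only weights with $(\nu,\omega_*)=\pm(\omega_*,\omega_*)$. A disc through a singular point contributes several different weights with the same value of $(\nu,\omega_*)$. So the weights $\pm\omega_*$ come from discs missing the singular points. Thus $\chi_*(w_0)=w_0^{\omega_*}+w_0^{-\omega_*}=0$.
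\end{proof}

For a singular point of rank $n$ put
\[
Z^*_\Gamma=\eta(\tau)^{-n-1}\sum_{\nu\in Q}q^{(\nu,\nu)/2}\,w_0^\nu .
\]

\emph{Type $A_{m-1}$.} Let $\zeta=e^{2\pi i/m}$. The Jacobi triple product gives
\[
\prod_{j=1}^m\sum_{l\in\ZZ}q^{l^2/2}(\zeta^jx)^l=\frac{\eta(\tau)^m}{\eta(m\tau)}\sum_{l\in\ZZ}(-1)^{(m-1)l}q^{ml^2/2}x^{ml}.
\]
Up to monomials, the coefficients of $1,x,\dots,x^{m-1}$ on the left are the theta series of the cosets of $Q$ in $P$, evaluated at $w_0$. So this series is $\eta(\tau)^m/\eta(m\tau)$ for $Q$ itself, and zero for the other cosets. In particular
\begin{equation}\label{eq:starA}
Z^*_\Gamma=\frac1{\eta(|\Gamma|\tau)} .
\end{equation}

\emph{Types $D$ and $E$.} Split $Q$ into cosets of the root lattice $Q'$ of the three legs. By the type $A$ computation, only the cosets $j\omega_*+Q'$ contribute. We have $2\omega_*\in Q$ and $(\omega_*,\omega_*)=|\Gamma|/4$. The terms with $j$ odd cancel in pairs, and those with $j=2l$ give
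\[
\sum_{l\in\ZZ}(-1)^lq^{|\Gamma|l^2/2}\;\prod_{j=1}^3\frac{\eta(\tau)^{a_j}}{\eta(a_j\tau)} .
\]
Since $\sum(-1)^lq^{l^2}=\eta(\tau)^2/\eta(2\tau)$ and $a_1+a_2+a_3=n+2$, we obtain
\begin{equation}\label{eq:starD}
Z^*_\Gamma=\frac{\eta(|\Gamma|\tau/2)^2\,\eta(\tau)}{\eta(|\Gamma|\tau)\,\eta(a_1\tau)\,\eta(a_2\tau)\,\eta(a_3\tau)} .
\end{equation}

Now let $S$ have local groups $\Gamma_i$ of ranks $n_i$. Its smooth locus has Euler characteristic $e^\circ=24-\sum(n_i+1)$. By Lemma~\ref{lem:zero}, evaluating \eqref{eq:main} at $w_0$ gives, for $\beta$ irreducible and Cartier,
\begin{equation}\label{eq:smoothlocus}
N_{g,0}(\beta)=\Coef_{q^{\beta^2/2}}\Big(\mathsf G^g\,\eta(\tau)^{-e^\circ}\prod_iZ^*_{\Gamma_i}\Big).
\end{equation}

Finally, let $S=X/G$. By \cite[Theorems~1.2 and~1.6]{BG},
\[
Z_{X,G}=\eta(|G|\tau)^{-e^\circ}\prod_iZ_{\Gamma_i}\big(|G|\tau/|\Gamma_i|\big),
\]
where $Z_\Gamma(\tau)=1/\eta(\tau)$ in type $A$, and
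\[
Z_\Gamma(\tau)=\frac{\eta(2\tau)^2\,\eta(|\Gamma|\tau)}{\eta(\tau)\prod_{j=1}^3\eta(|\Gamma|\tau/a_j)}
\]
in types $D$ and $E$. The substitution $\eta(m\tau)\mapsto\eta(|G|\tau/m)$ turns the local terms into \eqref{eq:starA} and \eqref{eq:starD}. Hence it turns $Z_{X,G}$ into the eta product in \eqref{eq:smoothlocus}. \qed

\appendix
\section{Table of local multiplicities}\label{app}

The table lists the total number $\chi_i|_{w=1}$ of discs into which a curvette splits, computed from \eqref{eq:Phi} and \eqref{eq:gamma}. Each leg is read from its free end.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|l|c|}\hline
\text{Type}&a&\text{Nodes of the leg}&\text{Central node}\\\hline
E_6&2&80&4620\\
&3&27,\ 405&\\\hline
E_7&2&1024&1021020\\
&3&135,\ 12393&\\
&4&56,\ 1808,\ 45632&\\\hline
E_8&2&229376&77636318760\\
&3&4374,\ 17773749&\\
&5&250,\ 39375,\ 5206250,\ 642796875&\\\hline
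\end{array}
\]

\begin{thebibliography}{BMS}

\bibitem[AB]{AB} D.~Abramovich and A.~Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. \textbf{276} (2001), 83--88.

\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981), 341--362.

\bibitem[Be]{Be} A.~Beauville, \emph{Counting rational curves on $K3$ surfaces}, Duke Math. J. \textbf{97} (1999), 99--108.

\bibitem[BMS]{BMS} A.~Brini, J.~Ma and I.~A.~B.~Strachan, \emph{Dubrovin duality and mirror symmetry for ADE resolutions}, arXiv:2501.05753.

\bibitem[BGh]{BGh} J.~Bryan and A.~Gholampour, \emph{Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory \textbf{2} (2008), 369--390.

\bibitem[BG]{BG} J.~Bryan and \'A.~Gyenge, \emph{$G$-fixed Hilbert schemes on $K3$ surfaces, modular forms, and eta products}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~6.

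\bibitem[BL]{BL} J.~Bryan and N.~C.~Leung, \emph{The enumerative geometry of $K3$ surfaces and modular forms}, J. Amer. Math. Soc. \textbf{13} (2000), 371--410.

\bibitem[BP1]{BP1} J.~Bryan and S.~Pietromonaco, \emph{Counting invariant curves: a theory of Gopakumar--Vafa invariants for Calabi--Yau threefolds with an involution}, arXiv:2203.12077.

\bibitem[BP2]{BP2} J.~Bryan and S.~Pietromonaco, \emph{Gopakumar--Vafa invariants for local Calabi--Yau orbifolds of $A_N$-type}, arXiv:2608.22134.

\bibitem[BW]{BW} D.~Burns and J.~Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. \textbf{26} (1974), 67--88.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[DZ]{DZ} B.~Dubrovin and Y.~Zhang, \emph{Extended affine Weyl groups and Frobenius manifolds}, Compositio Math. \textbf{111} (1998), 167--219.

\bibitem[FGS]{FGS} B.~Fantechi, L.~G\"ottsche and D.~van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. \textbf{8} (1999), 115--133.

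\bibitem[FP]{FP} J.~Fern\'andez de Bobadilla and M.~Pe Pereira, \emph{The Nash problem for surfaces}, Ann. of Math. \textbf{176} (2012), 2003--2029.

\bibitem[Fo]{Fo} F.~Forstneri\v c, \emph{Manifolds of holomorphic mappings from strongly pseudoconvex domains}, Asian J. Math. \textbf{11} (2007), 113--126.

\bibitem[HP]{HP} P.~Hacking and Y.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

\bibitem[IR]{IR} Y.~Ito and M.~Reid, \emph{The McKay correspondence for finite subgroups of $\mathrm{SL}(3,\CC)$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

\bibitem[KM]{KM} S.~Katz and D.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. \textbf{1} (1992), 449--530.

\bibitem[MP]{MP} D.~Maulik and R.~Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, Clay Math. Proc. \textbf{18} (2013), 469--507.

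\bibitem[Pi]{Pi} S.~Pietromonaco, \emph{$G$-invariant Hilbert schemes on Abelian surfaces and enumerative geometry of the orbifold Kummer surface}, arXiv:2011.14020.

\bibitem[Ro]{Ro} W.~Rossmann, \emph{Equivariant multiplicities on complex varieties}, Ast\'erisque \textbf{173--174} (1989), 313--330.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem[Va]{Va} R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000), 53--84.

\bibitem[YZ]{YZ} S.-T.~Yau and E.~Zaslow, \emph{BPS states, string duality, and nodal curves on $K3$}, Nuclear Phys. B \textbf{471} (1996), 503--512.

\bibitem[Zh]{Zh} S.~Zhan, \emph{Counting rational curves on $K3$ surfaces with finite group actions}, arXiv:1907.03330.

\end{thebibliography}

\end{document}
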